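\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\PGL{{\rm PGL}}
\def\Tr{{\rm Tr}}
\def\Fr{{\rm Fr}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\cZ{{\mathcal Z}}
\def\bB{{\mathbf B}}
\newcommand{\pf}{\noindent\underline{Proof.} }
\newcommand{\qed}{\par\noindent$\diamond$\medskip}

\title{Spectral triples and Euler factors\\ for curves with arbitrary reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
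\maketitle

\begin{abstract}
\noindent We recover the local Euler factor of a curve with arbitrary
reduction from spectral triples on a graph algebra, using elements of the
algebra that are determined by the graph. The part of the factor that the
dual graph does not see is supplied by a Schottky group over the same local
field. Its Selberg zeta function vanishes on the critical line exactly at
the poles of the Euler factor, with the same multiplicities.
\end{abstract}

\section{Introduction}

Let $K$ be a non-archimedean local field whose residue field $k$ has $q$
elements, and let $X$ be a smooth projective geometrically connected curve
over $K$. When $X$ is a Mumford curve, Consani and Marcolli
\cite[Theorem 5.14]{CM} obtained its Euler factor $(1-q^{-s})^{-g}$ as a
regularized determinant attached to a spectral triple on the algebra of the
dual graph. They cut the determinant down by a projection that is not taken
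from the algebra and that depends on a choice of generators of the
uniformizing group. For semistable curves they enlarged the dual graph to a
``foam space'' \cite[Theorem 6.2]{CM}. That graph records only the
multiplicities of the Frobenius eigenvalues. The eigenvalues themselves are
inserted as shifts in the zeta functions.

We remove the hypothesis on the reduction, and we obtain the eigenvalues from
the dynamics of walks. To the dual graph we add the finite graph of a
suitable Schottky group $\Gamma\subset\PGL(2,K)$. Each oriented edge $e$ of
the resulting foam gives a spectral triple $(\cA,\cH_e,D_e)$ and an element
$a_e$ of the dense subalgebra of $\cA$. These are defined by a fixed recipe
from the two graphs and the Frobenius permutation of the first. The spectral
projections $\Pi_{e,n}$ of the Dirac operators satisfy
$$ \sum_e \Tr(a_e\Pi_{e,n})=\Tr\big(\Fr^n\,|\,H^1(\bar X,\Q_\ell)^I\big),
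\qquad n\geq0 . $$
This yields Deninger's zeta function \cite{Den}, and hence the Euler factor
as a regularized determinant (Theorem \ref{main}).

Since the recipe allows no selection of eigenvalues, it is not enough that
the Frobenius eigenvalues occur in the spectrum of the new graph. They must
be the only ones of their size, and have the right multiplicities. We achieve
this by solving an inverse problem completely: we determine all the Hecke
modules formed by the finitely supported eigenfunctions on an infinite
quotient of the Bruhat--Tits tree by a Schottky group (Theorem \ref{cusp}).
As a consequence, the Selberg zeta function of $\Gamma$ and
$L(H^1(X),s)^{-1}$ have the same divisor on the line $\Re s=1/2$. The group
$\Gamma$ is not canonical. This and the other limits of the result are
discussed in \S\ref{limits}.

The triples of \cite{CM} were refined in \cite{CM2}, \cite{CMRV} and
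\cite{CMR}; those we use are due to Goffeng and Mesland \cite{GM}. Another
approach to the local factor, through the ad\`ele class space of the special
fiber, is indicated in \cite{CCM}. For certain modular and Shimura curves,
Euler factors are classically known to appear in zeta functions of graphs
(see \cite{Ha}). Arends, Peterson and Weich \cite{APW} find zeros of zeta
functions of curves among the resonances of arithmetic quotients with cusps,
and give an example of an embedded eigenvalue on a graph with a funnel.
Estes \cite{Es} and Salez \cite{Sa} realize any totally real algebraic
integer as a graph eigenvalue, without control of the degrees or of the rest
of the spectrum.

\section{Graphs and Schottky groups}

Throughout the paper $d=q+1$, so that $d\geq3$.

\subsection{Cusp forms on finite graphs}

A graph $G$ has vertices $G^0$ and oriented edges $G^1$. An edge $e$ goes
from $e^-$ to $e^+$ and has a reverse $\bar e\neq e$. Loops and multiple
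edges are allowed. The adjacency operator is
$(A\psi)(v)=\sum_{e^-=v}\psi(e^+)$, and $Q$ denotes multiplication by
$\deg(v)-1$. The directed edge matrix has $B(e,e')=1$ if $e^+=(e')^-$ and
$e'\neq\bar e$, and $B(e,e')=0$ otherwise. For a finite graph, the formula of
Ihara and Bass \cite{Ba} reads
\begin{equation}\label{bass}
\det(1-uB)=(1-u^2)^{\frac12\#G^1-\#G^0}\det J(u),\qquad J(u)=1-uA+u^2Q .
\end{equation}

\begin{defn}
A {\em $q$-graph} is a finite graph with all degrees between $2$ and $d$. A
vertex of degree less than $d$ is {\em open}. A {\em cusp form} is an
eigenfunction of $A$ that vanishes at all open vertices. We write $\cC(G)$
for the complex span of the cusp forms, and $\cC_\Z(G)$ for its integer
valued elements.
\end{defn}

The space $\cC(G)$ is the largest $A$-invariant space of functions vanishing
at the open vertices, so it is spanned by $\cC_\Z(G)$. The operators $A$ and
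$Q$ are self-adjoint and preserve $\cC(G)$, on which $Q=q$. Hence
\begin{equation}\label{split}
\det J(u)=\det\big(1-uA+qu^2\,|\,\cC(G)\big)\,R_G(u),
\end{equation}
where $R_G(u)$ is the determinant of $J(u)$ on $\cC(G)^\perp$. The next lemma
is an estimate of Kotani and Sunada \cite{KS}, with its case of equality.

\begin{lem}\label{ks}
The polynomial $\det J(u)$ has no non-real zero with $|u|<q^{-1/2}$, and
$R_G(u)$ has none with $|u|\leq q^{-1/2}$.
\end{lem}

\pf Let $J(u)\phi=0$ with $\phi\neq0$ and $u\notin\R$. Then $u$ is a root of
the real quadratic polynomial
$\langle\phi,\phi\rangle-t\langle A\phi,\phi\rangle+t^2\langle Q\phi,\phi\rangle$.
Thus $|u|^2=\langle\phi,\phi\rangle/\langle Q\phi,\phi\rangle\geq 1/q$.
Equality forces $\phi$ to vanish at the open vertices. In that case
$A\phi=(u^{-1}+qu)\phi$, so $\phi\in\cC(G)$.
\qed

The two real points of the circle $|u|=q^{-1/2}$ are handled by enlarging the
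graph.

\begin{lem}\label{enlarge}
Let $G$ be a $q$-graph with an open vertex in every component. Then $G$ lies
in a connected $q$-graph $G'$, with an open vertex and first Betti number at
least two, such that extension by zero maps $\cC(G)$ onto $\cC(G')$ and
$R_{G'}(\pm q^{-1/2})\neq0$.
\end{lem}

\pf We use two operations. The first joins two distinct open vertices by a
new path of length three. The second attaches to an open vertex $v$ a new
path $v=v_0,\ldots,v_r$, with $r\geq3$, and a new triangle through $v_r$.
A cusp form of the enlarged graph vanishes at the new vertices of degree two.
The eigenvalue equation along the path then makes it vanish at both ends of
the path. So it is the extension by zero of an old cusp form, and conversely
every such extension is a cusp form. Both operations create open vertices.
We may therefore assume that $G$ is connected, with Betti number at least two.

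Suppose that $R_G(u_0)=0$ for some $u_0=\pm q^{-1/2}$. Take a non-zero real
$\phi_0\in\cC(G)^\perp$ with $J_G(u_0)\phi_0=0$. As in Lemma \ref{ks}, there
is an open vertex $v$ with $\phi_0(v)\neq0$. Apply the second operation at
$v$, with $r$ large, and call the result $G_r$. For $u=\pm q^{-1/2}$, solving
$J_{G_r}(u)\phi=0$ at the new vertices gives
$$ \phi(v_j)=c\,(u^j+\rho_r u^{-j}),\qquad \rho_r=\frac{2u^{2r+3}}{1-u^3}, $$
and determines the values on the triangle. The equation at $v$ acquires the
term $u^2\phi(v_0)-u\phi(v_1)=-\epsilon_r\phi(v)$, where
$\epsilon_r=(1-u^2)\rho_r/(1+\rho_r)$. Hence
$$ \ker J_{G_r}(u)\cong\ker\big(J_G(u)-\epsilon_r\,\delta_v\delta_v^{\,t}\big). $$
Since $\epsilon_r\to0$, for large $r$ neither of the two kernels increases in
dimension. At $u_0$ the dimension drops. Indeed, $\epsilon_r\neq0$, and
pairing with $\phi_0$ shows that an element of the new kernel vanishes at
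$v$, so it lies in $\ker J_G(u_0)\cap\delta_v^\perp$. After finitely many such
steps we obtain $G'$.
\qed

\subsection{Quotients of the Bruhat--Tits tree}

Let $\Delta_K$ be the Bruhat--Tits tree of $\PGL(2,K)$, which is $d$-regular.
A Schottky group $\Gamma\neq1$ is a finitely generated subgroup whose
non-trivial elements are hyperbolic \cite{Mu}. It is free and acts freely on
$\Delta_K$. Let $\Delta'_\Gamma$ be the smallest invariant subtree. Then
$G_\Gamma=\Delta'_\Gamma/\Gamma$ is a connected $q$-graph, and
$\Delta_K/\Gamma$ is obtained from it by attaching infinite trees at the open
vertices.

The cusp forms of $G_\Gamma$ are precisely the finitely supported
eigenfunctions of the Hecke operator $A$ on $\Delta_K/\Gamma$. For if such an
eigenfunction were non-zero somewhere on an attached tree, root included, the
eigenvalue equation would fail just beyond the farthest such vertex.

The Selberg zeta function of $\Gamma$ is
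\begin{equation}\label{selberg}
Z_\Gamma(s)=\prod_{\gamma}\big(1-q^{-s|\gamma|}\big)=\det(1-q^{-s}B).
\end{equation}
Here $\gamma$ runs over the primitive conjugacy classes, $|\gamma|$ is the
translation length, and $B$ is the directed edge matrix of $G_\Gamma$. We
recall the following standard fact (compare \cite{Lu}).

\begin{lem}\label{schottky}
Every connected $q$-graph $G$ is isomorphic to $G_\Gamma$ for some Schottky
group $\Gamma\subset\PGL(2,K)$.
\end{lem}

\pf Embed a spanning tree of $G$ in $\Delta_K$. For each oriented edge $e$
outside it, choose an edge $\iota(e)$ of $\Delta_K$ that leaves the spanning
tree at $e^-$. The bound on the degrees allows $\iota$ to be injective. The
half-trees $\Delta_e$ beyond the edges $\iota(e)$ are then disjoint. Since
$\PGL(2,K)$ is transitive on oriented edges, there are elements $\gamma_e$,
with $\gamma_{\bar e}=\gamma_e^{-1}$, that send the reverse of
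$\iota(\bar e)$ to $\iota(e)$. Each $\gamma_e$ maps the complement of
$\Delta_{\bar e}$ onto $\Delta_e$. By the ping-pong argument they generate a
free group that acts freely, with the complement of the half-trees as a
fundamental domain. The quotient is $G$ with trees attached, and $G$ has no
vertex of degree one.
\qed

\section{Balanced families of stars}\label{stars}

Fix a lattice $\Lambda=\Z^m$ and an endomorphism $M$ of $\Lambda$ that is
diagonalizable over $\R$, with eigenvalues in $(-d,d)$. We give
$\Lambda\otimes\R$ a scalar product for which $M$ is self-adjoint.

A {\em star} is a tuple $\sigma=(y;x_1,\ldots,x_d)$ of elements of $\Lambda$
with $\sum_i x_i=My$. Its {\em center} is $y$ and its {\em arms} are the
pairs $(y,x_i)$. Stars are the local pictures of a $\Lambda$-valued solution
of $Af=Mf$ on a $d$-regular graph. Let $\cP$ be the real vector space
generated by symbols $[x,y]$, for $x,y\in\Lambda$, with the relations
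$[x,y]=-[y,x]$. Put
$$ \partial\sigma=\sum_{i=1}^d[y,x_i]. $$
In order to glue a finite family of stars along their arms, we need the sum
of the $\partial\sigma$ to vanish. Balanced families of this kind go back to
Smyth \cite{Sm}. The idea of producing them from solutions over $\R$ appears
in the proof of Smyth's conjecture by Ellenberg and Hardt \cite{EH}.

\subsection{Descent}

For every pair $p=(x,y)\in\Lambda^2$, fix a star
$$ \sigma_p=(y;x,z_1,\ldots,z_q) $$
with each $z_i$ within a bounded distance, independent of $p$, of $(My-x)/q$.
The pairs $p_i=(y,z_i)$ are the {\em children} of $p$. We have
\begin{equation}\label{descent}
[p]+\partial\sigma_p=\sum_{i=1}^q[p_i].
\end{equation}
The eigenvalues of the linear map $(x,y)\mapsto(y,(My-x)/q)$ are the roots of
$q\mu^2-\beta\mu+1$, for $\beta$ an eigenvalue of $M$. Since $|\beta|<q+1$,
they lie in the open unit disc. So this map is a strict contraction for some
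norm, and there are $\theta<1$ and $R>0$ with
$\|p_i\|\leq\max(R,\theta\|p\|)$ for all $p$ and $i$.

We call the finite set of pairs of norm at most $R$ the {\em core}. It
contains the children of its elements. After $O(\log(2+\|p\|))$ generations,
all descendants of $p$ lie in the core. Let $\cP_0\subset\cP$ be the span of
the symbols of core pairs, and let $\cK$ be the convex cone generated by all
the $\partial\sigma$.

\subsection{The cone of stars}

\begin{lem}\label{cone}
The cone $\cK_0=\cK\cap\cP_0$ is a linear subspace.
\end{lem}

\pf Since $\cP_0$ has finite dimension, it suffices to show that a linear
form $\vartheta$ on $\cP_0$ that is non-negative on $\cK_0$ vanishes on
$\cK_0$.

Iterating \eqref{descent}, we find for each $p$ an element $c\in\cK$ such
that $[p]+c$ is a sum of at most $C(1+\|p\|)^{C}$ core symbols, with $C$
independent of $p$. As $-[x,y]=[y,x]$, this gives $\cP=\cP_0+\cK$. That is
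the hypothesis of the extension theorem of M.~Riesz, by which $\vartheta$
extends to a linear form on $\cP$ that is non-negative on $\cK$. Now
$\vartheta[p]\leq\vartheta([p]+c)$ is bounded above by a polynomial in
$\|p\|$. By antisymmetry, so is $|\vartheta[p]|$.

We average $\vartheta$ against the law of a Gaussian wave on the regular tree
(compare \cite{CGHV}). Put
$$ \cN(\sigma)=|y|^2-\frac{|My|^2}{d^2}
+\frac qd\sum_{i=1}^d\Big|x_i-\frac{My}{d}\Big|^2 . $$
This form is positive definite and symmetric in the $x_i$. With
$w_i=x_i-(My-x_1)/q$ for $i\geq2$, we have $\sum w_i=0$ and
$$ \cN(\sigma)=N(x_1,y)+\frac qd\sum_{i\geq2}|w_i|^2,\qquad
N(x,y)=|x|^2+|y|^2-\frac2d\langle x,My\rangle . $$
The form $N$ is positive definite and $N(x,y)=N(y,x)$.

For given $x_1$ and $y$, the vector $(w_i)$ runs over a translate of the
lattice $\{w\in\Lambda^q:\sum w_i=0\}$ inside its real span. By Poisson
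summation, the sum of $\exp(-\frac{tq}{d}\sum|w_i|^2)$ over this translate is
$c_t(1+O(e^{-\epsilon/t}))$ as $t\to0^+$, uniformly in the translate. Here
$\epsilon>0$, and $c_t$ is a constant times a power of $t$. Therefore
$$ \sum_\sigma e^{-t\cN(\sigma)}\vartheta(\partial\sigma)
=d\,c_t\sum_{x,y}e^{-tN(x,y)}\vartheta[y,x]\,\big(1+O(e^{-\epsilon/t})\big). $$
The main term on the right vanishes by antisymmetry. The error tends to zero,
because $\vartheta$ has polynomial growth. All terms on the left are
non-negative, and $e^{-t\cN(\sigma)}\to1$ for each $\sigma$. Hence
$\vartheta(\partial\sigma)=0$ for every star.
\qed

\begin{prop}\label{balanced}
Let $\cS_0$ be a finite set of stars. There are a finite set of stars
$\cS\supset\cS_0$, positive integers $(c_\sigma)_{\sigma\in\cS}$, both
invariant under permutations of the $x_i$, and a set $\cD$ of pairs, such
that:
\begin{enumerate}
\item[(a)] $\sum_{\sigma\in\cS}c_\sigma\,\partial\sigma=0$;
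\item[(b)] if $p\in\cD$, then $\sigma_p\in\cS$ and the children of $p$ lie in
$\cD$;
\item[(c)] for each star in $\cS$, at least $q$ of its $d$ arms lie in $\cD$.
\end{enumerate}
\end{prop}

\pf By Lemma \ref{cone}, there is a finite set $\cS_1\supset\cS_0$ such that
the cone generated by $\partial\cS_1$ contains $\cK_0$. Let $\cD$ be the
finite set formed by the arms of the stars in $\cS_1$ and all their
descendants. Let $\cS$ consist of all permutations of the stars in $\cS_1$
and of the $\sigma_p$ with $p\in\cD$. Then (b) and (c) hold.

Write $\sum_{\sigma\in\cS_1}\partial\sigma$ as a sum of arms, and replace
every pair by its children, using \eqref{descent}. Repeat this until every
$p\in\cD$ has been replaced at least once and only core pairs remain. The
result lies in $\cK_0$, so its negative lies in the cone generated by
$\partial\cS_1$. This gives a linear relation with positive coefficients
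among the $\partial\sigma$, for $\sigma\in\cS_1$ and $\sigma=\sigma_p$ with
$p\in\cD$. The linear system is rational, so the coefficients can be taken
rational. Summing over permutations and clearing denominators gives (a).
\qed

\section{Dynamics of layers}

A graph glued from a balanced family will in general have unwanted
eigenfunctions. We now arrange the gluing as a sequence of layers, in such a
way that none of these vanishes at all open vertices.

\subsection{Layers and transfer matrices}

Choose a cube $\cB=\{x\in\Z^m:|x|_\infty\leq r\}$ that contains the standard
basis vectors, their images under $M$, and both entries of every core pair.
Apply Proposition \ref{balanced} to the set $\cS_0$ of stars
\begin{equation}\label{small}
(y;\,a,\,b,\,My-a-b,\,0,\ldots,0),\qquad y,a,b\in\cB .
\end{equation}
After scaling, all the $c_\sigma$ are even and at least $6$. From now on,
an arm means an arm of a star in $\cS$.

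Let $V$ be a set with $c_\sigma$ elements for each $\sigma\in\cS$. We write
$(f(v);x_1(v),\ldots,x_d(v))$ for the star of $v\in V$, and put
$$ V_i(a,b)=\{v\in V: f(v)=a,\ x_i(v)=b\}. $$
The cardinality of $V_i(a,b)$ is even and independent of $i$. By (a), it is
symmetric in $a$ and $b$. In particular, the reverse of an arm is an arm.

A {\em layer} is a tuple $\omega=(\pi,\tau_1,\ldots,\tau_{d-2})$ of
permutations of $V$, where
\begin{itemize}
\item $\pi$ maps each $V_d(a,b)$ onto $V_{d-1}(b,a)$;
\item $\tau_i$ is an involution without fixed points that maps each
$V_i(a,b)$ onto $V_i(b,a)$.
\end{itemize}
Layers exist, and all these matchings can be chosen independently.

A {\em state} is a pair $(\phi,\psi)$ of complex functions on $V$. For
$\beta\in\C$, a layer acts on states by the invertible linear map
\begin{equation}\label{transfer}
\cT_\omega(\phi,\psi)=\Big(\psi\circ\pi^{-1},\
\big(\beta\psi-\phi-\sum_{i=1}^{d-2}\psi\circ\tau_i\big)\circ\pi^{-1}\Big),
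\end{equation}
which depends polynomially on $\beta$. For a word
$w=\omega_0\cdots\omega_{N-1}$, we put
$\cT_w=\cT_{\omega_{N-1}}\cdots\cT_{\omega_0}$.

A state {\em passes the test} if its second component vanishes on $V_1(0,0)$.
Let $U_\beta$ be the space of states $\xi$ such that $\cT_w\xi$ passes the
test for every word $w$, including the empty word. We have
$\cT_\omega U_\beta\subset U_\beta$, hence $\cT_\omega U_\beta=U_\beta$, for
every layer.

\subsection{States that pass every test}

\begin{prop}\label{rigid}
The space $U_\beta$ consists of the states $(\chi\circ x_{d-1},\chi\circ f)$,
where $\chi:\Lambda\to\C$ is additive and $\chi\circ M=\beta\chi$. Each of
these is fixed by every $\cT_\omega$.
\end{prop}

\pf The relation $\sum_i x_i=Mf$ shows that these states are fixed, and they
pass the test. For the converse, let $\Psi$ be the space of second components
of the elements of $U_\beta$.

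\smallskip
{\em Step 1: symmetries.} If $g$ permutes one of the sets $V_{d-1}(a,b)$,
then $\pi$ may be replaced by $g\pi$ in any layer. Comparing second components
in $\cT_\omega U_\beta=U_\beta$ gives $\Psi\circ g=\Psi$. If $g$ permutes one
of the sets $V_d(a,b)$, then $\pi$ may be replaced by $\pi g$, and comparing
first components gives the same conclusion. Subtracting from a function its
composite with a transposition, we obtain:
\begin{quote}
$(*)$ If some $\psi\in\Psi$ is non-constant on $V_i(a,b)$, where $i=d-1$ or
$i=d$, then $\Psi$ contains $\delta_v-\delta_{v'}$ for all
$v,v'\in V_i(a,b)$.
\end{quote}

{\em Step 2: propagation.} Call an arm $(a,b)$ {\em loose} if some
$\psi\in\Psi$ is non-constant on $V_1(a,b)$. Write $(a,b)\to(b,c)$ if a star
of $\cS$ with center $b$ has $a$ and $c$ in two different positions among its
$x_i$. We claim that if $(a,b)$ is loose and $(a,b)\to(b,c)\to(c,c')$, then
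$(c,c')$ is loose.

Take $(\phi,\psi)\in U_\beta$ and $v_1,v_2\in V_1(a,b)$ with
$\psi(v_1)\neq\psi(v_2)$. Choose two further elements $w_1,w_2\in V$ with
$f=b$, $x_1=a$ and $x_d=c$. There are two layers that differ only in that
$\tau_1$ contains $(v_1w_1)(v_2w_2)$ in one and $(v_1w_2)(v_2w_1)$ in the
other. Subtract the two images of $(\phi,\psi)$. By \eqref{transfer}, the
second component of the difference is an element of $\Psi$ supported on at
most four points, with value $\pm(\psi(v_1)-\psi(v_2))$ at $\pi w_1$.
So it is non-constant on $V_{d-1}(c,b)$, which has at least six elements.
Apply $(*)$ to two distinct elements $v,v'$ with $f=c$, $x_{d-1}=b$ and
$x_1=c'$. This proves the claim.

\smallskip
{\em Step 3: no arm is loose.} Let $p$ be an arm. Its reverse is an arm, so
by (c) and $q\geq2$ we have $p\to p'$ for some $p'\in\cD$. By (b), we can go
on through successive children until we reach a core pair $(x,y)$. The stars
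\eqref{small} then give
$$ (x,y)\to(y,0)\to(0,0)\to(0,0). $$
Thus $p$ is joined to $(0,0)$ by an even number of arrows. If $p$ were loose,
then $(0,0)$ would be loose by Step 2. This is impossible, since $\Psi$
vanishes on $V_1(0,0)$.

So every $\psi\in\Psi$ is constant on each $V_1(a,b)$. It is also constant on
each $V_{d-1}(a,b)$ and $V_d(a,b)$. Otherwise $(*)$, applied to two elements
with the same star, would give a loose arm. A transposition fixes at least
one of the three positions $1,d-1,d$. Hence $\psi(v)$ depends only on the star
of $v$ up to permutation. It follows that there is a function $F$ on the arms
such that $\psi=F(a,b)$ on $V_i(a,b)$, for every $i$.

\smallskip
{\em Step 4: linearity on the cube.} Fix $\xi\in U_\beta$ and a layer
$\omega$. For $n\in\Z$, let $\psi_n$ be the second component of
$\cT_\omega^n\xi$, and let $F_n$ be the corresponding function on the arms.
For each $(y;x_1,\ldots,x_d)\in\cS$, the value $F_n(y,x_i)$ is independent of
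$i$, and \eqref{transfer} gives
\begin{equation}\label{stareq}
\beta F_n(y,x_1)=\sum_{i=1}^{d-2}F_n(x_i,y)+F_{n-1}(x_{d-1},y)+F_{n+1}(x_d,y).
\end{equation}
For $y,a\in\cB$, the stars \eqref{small} show that $F_n(y,a)=F_n(y,0)$. Call
this number $F_n(y)$, and note that $F_n(0)=0$. Apply \eqref{stareq} to the
star with center $0$ that has $a$, $b$, $-a-b$ in the positions $1$, $d-1$,
$d$. We get
$$ F_n(a)+F_{n-1}(b)+F_{n+1}(-a-b)=0\qquad(a,\ b,\ a+b\in\cB). $$
The cases $a=0$ and $b=0$ show that $F_n$ is independent of $n$ on $\cB$, and
odd. The equation then says that it is additive on $\cB$. So it is the
restriction of an additive map $\chi:\Lambda\to\C$. Applying \eqref{stareq}
to $(y;My,0,\ldots,0)$, with $y$ a basis vector, gives
$\chi\circ M=\beta\chi$.

\smallskip
{\em Step 5: descent.} The functions $F'_n(a,b)=F_n(a,b)-\chi(a)$ also satisfy
\eqref{stareq}, and $F'_n(y,x_i)$ is independent of $i$. We claim that
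$F'_n(x,y)=F'_n(y,x)=0$ for all $n$ and all $p=(x,y)\in\cD$. For core pairs
this is Step 4. In general we use induction on the number of generations
after which all descendants of $p$ lie in the core. For
$\sigma_p=(y;x,z_1,\ldots,z_q)$, the induction hypothesis gives
$F'_n(y,x)=F'_n(y,z_1)=0$ and $F'_n(z_i,y)=0$ for all $n$ and $i$. Then
\eqref{stareq} gives $F'_n(x,y)=0$.

By (c), every star of $\cS$ has an arm in $\cD$. Hence $\psi_n=\chi\circ f$
for all $n$, and
$\xi=(\psi_{-1}\circ\pi^{-1},\psi_0)=(\chi\circ x_{d-1},\chi\circ f)$.
\qed

\subsection{Prescribed cusp forms}

\begin{thm}\label{cusp}
Let $M$ be an endomorphism of a free abelian group $\Lambda$ of finite rank.
The following are equivalent.
\begin{enumerate}
\item There is a Schottky group $\Gamma\subset\PGL(2,K)$, with
$\Delta_K/\Gamma$ infinite, such that $(\cC_\Z(G_\Gamma),A)\cong(\Lambda,M)$.
\item $M$ is diagonalizable over $\R$, with all eigenvalues in $(-q-1,q+1)$.
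\end{enumerate}
When they hold, $\Gamma$ can be chosen of rank at least two and such that
$R_{G_\Gamma}$ has no zero on the circle $|u|=q^{-1/2}$.
\end{thm}

\pf Assume (1). The operator $A$ is symmetric. If a cusp form had an
eigenvalue of absolute value at least $d$, its absolute value would be
constant on $G_\Gamma$ by the maximum principle. It would then be zero, since
there is an open vertex. This proves (2).

Assume (2). This condition is invariant under duality, so it suffices to
realize the dual of $(\Lambda,M)$. For a word $w$, let $\cZ_w$ be the set of
$(\beta,\xi)\in\C\times\C^{2\#V}$ such that $\cT_{w'}\xi$ passes the test for
every initial segment $w'$ of $w$, including the empty word and $w$ itself.
This set is Zariski closed, and $\cZ_{ww'}\subset\cZ_w$ for any word $w'$.
Affine space is Noetherian, so there is a word
$w=\omega_0\cdots\omega_{N-1}$, with $N\geq2$, such that $\cZ_{ww'}=\cZ_w$
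for all $w'$. If $(\beta,\xi)\in\cZ_w$, then $\cT_w\xi\in U_\beta$, and hence
$\xi\in U_\beta$. Thus a single word tests all values of $\beta$ at once.

Write $\omega_n=(\pi_n,\tau_{n,1},\ldots,\tau_{n,d-2})$. Form the $d$-regular
graph on $V\times\Z/N$ in which $(v,n)$ is joined to $(\pi_nv,n+1)$ and to
each $(\tau_{n,i}v,n)$. Delete the edges given by the $\tau_{n,1}$ on
$V_1(0,0)$. The result is a $q$-graph $G$ whose set of open vertices is
$V_1(0,0)\times\Z/N$. The deletion does not affect the action of $A$ on
functions that vanish there.

Let $\psi=(\psi_n)_{n\in\Z/N}$ be a cusp form of $G$ with eigenvalue $\beta$,
and put $\xi_n=(\psi_{n-1}\circ\pi_{n-1}^{-1},\psi_n)$. The eigenvalue
equation says that $\xi_{n+1}=\cT_{\omega_n}\xi_n$, and every $\xi_n$ passes
the test. So $(\beta,\xi_0)\in\cZ_w$, and Proposition \ref{rigid} gives
$\psi_n=\chi\circ f$ for all $n$. Conversely, every additive $\chi$ gives a
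function $\chi\circ f$ that vanishes at the open vertices and satisfies
$A(\chi\circ f)=\chi\circ M\circ f$. The values of $f$ include a basis of
$\Lambda$. Therefore $\chi\mapsto\chi\circ f$ identifies the dual of
$(\Lambda,M)$ with $(\cC_\Z(G),A)$.

Every component of $G$ has an open vertex, since otherwise its characteristic
function would be a cusp form with eigenvalue $d$. We conclude by Lemmas
\ref{enlarge}, \ref{ks} and \ref{schottky}.
\qed

\section{Spectral triples}\label{triples}

Let $\bB$ be a matrix of zeros and ones, indexed by a finite set $E$, with no
zero row or column. Its Cuntz--Krieger algebra $\cA$ is the universal
${\rm C}^*$-algebra generated by partial isometries $S_e$ with
$$ \sum_eS_eS_e^*=1,\qquad S_e^*S_e=\sum_{e'}\bB(e,e')S_{e'}S_{e'}^* . $$
Let $\cA_0$ be the dense involutive subalgebra generated by the $S_e$. When
$\bB$ is the directed edge matrix of $G_\Gamma$, this is the algebra of walks
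on the dual graph of the Mumford curve of $\Gamma$ (see \cite{CMRV}).

We recall the spectral triples of \cite{GM}. An infinite walk is a sequence
$x=x_0x_1\cdots$ with $\bB(x_i,x_{i+1})=1$, and $T$ denotes the shift. For
$e\in E$, fix an infinite walk $\eta$ with $\eta_0=e$. Consider the pairs
$(x,n)$, with $x$ an infinite walk and $n\in\Z$, such that
$T^{n+l}x=T^l\eta$ for some $l\geq\max(0,-n)$. Let $\kappa(x,n)$ be the least
such $l$. The Hilbert space $\cH_e$ has these pairs as an orthonormal basis,
and we set
$$ S_{e'}(x,n)=\bB(e',x_0)\,(e'x,n+1),\qquad
D_e(x,n)=\begin{cases} n\,(x,n)&\text{if }\kappa=0,\\
-(|n|+\kappa)\,(x,n)&\text{if }\kappa>0.\end{cases} $$
Let $\Pi_{e,n}$ be the spectral projection of $D_e$ for the eigenvalue $n$.

\begin{prop}\label{triple}
The data $(\cA,\cH_e,D_e)$ form a spectral triple, and
\begin{equation}\label{count}
\Tr(S_{e'}S_{e'}^*\,\Pi_{e,n})=\bB^n(e',e)\qquad(n\geq0).
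\end{equation}
\end{prop}

\pf The operator $S_{e'}S_{e'}^*$ is the projection onto the span of the
pairs with $x_0=e'$, and the Cuntz--Krieger relations follow. A pair $(x,n)$
is determined by $n$, $\kappa$ and the first $n+\kappa$ letters of $x$. So
$D_e$ has compact resolvent. Passing from $(x,n)$ to $(e'x,n+1)$ either
preserves $\kappa$ or lowers it by one. It lowers $\kappa$ to zero only if
$n=-1$ and $e'x=\eta$. Hence $[D_e,S_{e'}]$ is bounded. Finally, for $n\geq0$
the range of $\Pi_{e,n}$ is spanned by the pairs $(x,n)$ with $T^nx=\eta$.
Counting those with $x_0=e'$ gives \eqref{count}.
\qed

Let $D_{e,+}$ be the part of $D_e$ with strictly positive spectrum. For a
family $a=(a_e)_{e\in E}$ in $\cA_0$, define
\begin{equation}\label{zeta}
\zeta_a(s,z)=\frac{(\log q)^z}{\boldsymbol\Gamma(z)}
\sum_{e\in E}\Tr\big(a_e\,D_{e,+}^{\,z-1}\,q^{-sD_{e,+}}\big),
\end{equation}
where $\boldsymbol\Gamma$ is Euler's function and the operators are taken to
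be zero on the rest of $\cH_e$. The rank of $\Pi_{e,n}$ grows at most
exponentially. So for large $\Re s$ these operators are of trace class, and
$\zeta_a$ is entire in $z$. The regularized determinant is
\begin{equation}\label{det}
{\det}_{\infty,a}(s)=\exp\big(-\partial_z\zeta_a(s,z)|_{z=0}\big).
\end{equation}

The determinant in \cite{CM} is a regularized product of factors $s+i\mu$,
with $\mu$ in the real spectrum of the Dirac operator. Such factors vanish
only on the imaginary axis. The function \eqref{zeta} is the Poisson dual of
the zeta function used there, and it can also produce zeros on other lines.

\section{Foam spaces}

\subsection{The foam of a curve}

Let $X$ be a smooth projective geometrically connected curve over $K$. Let
$I$ be the inertia group, $\Fr$ the geometric Frobenius, and $\ell$ a prime
not dividing $q$. The Euler factor is
$$ L(H^1(X),s)=\det\big(1-q^{-s}\Fr\,|\,H^1(\bar X,\Q_\ell)^I\big)^{-1}. $$

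Choose a proper flat regular model of $X$ whose reduced special fiber $Y$ has
at worst nodes. Such a model always exists \cite[Chapters 8--10]{Liu}. For a
regular model, specialization gives an isomorphism
$H^1(Y_{\bar k},\Q_\ell)\cong H^1(\bar X,\Q_\ell)^I$ \cite[Lemma 1.2]{Bl}.
Let $G_X$ be the dual graph of $Y_{\bar k}$, from which we repeatedly remove
the vertices of degree at most one. It may be empty. Frobenius induces an
automorphism $\varphi$ of $G_X$. With $\tilde Y$ the normalization of $Y$,
there is an equivariant exact sequence
$$ 0\to H^1(G_X,\Q_\ell)\to H^1(Y_{\bar k},\Q_\ell)\to
H^1(\tilde Y_{\bar k},\Q_\ell)\to0 . $$
The last term is the first cohomology of an abelian variety over $k$. By
Weil's theorem we obtain, with $u=q^{-s}$,
\begin{equation}\label{factors}
L(H^1(X),s)^{-1}=\det\big(1-u\varphi\,|\,H^1(G_X)\big)
\prod_j(1-\beta_ju+qu^2),
\end{equation}
where $h(x)=\prod_j(x-\beta_j)$ lies in $\Z[x]$ and the $\beta_j$ lie in
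$[-2\sqrt q,2\sqrt q]$.

\begin{defn}\label{foam}
Let $\Gamma\subset\PGL(2,K)$ be a Schottky group with $\Delta_K/\Gamma$
infinite. The {\em foam} is the graph $G_X\sqcup G_\Gamma$. Let $E$ be its set
of oriented edges, extend $\varphi$ by the identity on $G_\Gamma$, and put
$\bB(e,e')=B(\varphi e,e')$. Consider the following subspaces of $\C^E$.
\begin{itemize}
\item $\cV_0$ consists of the harmonic forms on $G_X$: the functions $\alpha$
with $\alpha(\bar e)=-\alpha(e)$ and $\sum_{e^-=v}\alpha(e)=0$ for all $v$.
\item $\cV_1$ consists of the functions $e\mapsto\psi(e^-)+\psi'(e^+)$ on
$G_\Gamma^1$, with $\psi,\psi'\in\cC(G_\Gamma)$.
\end{itemize}
With $P$ the orthogonal projection onto $\cV_0\oplus\cV_1$, we set
$$ a_e=\sum_{e'\in E}P(e,e')\,S_{e'}S_{e'}^*\in\cA_0 . $$
\end{defn}

The $a_e$ are self-adjoint. They involve no choice of generators or
eigenvalues.

\subsection{Local $L$-factor}

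\begin{thm}\label{main}
Let $X$ be a smooth projective geometrically connected curve over $K$, with
arbitrary reduction. There is a Schottky group $\Gamma\subset\PGL(2,K)$, of
rank at least two, with the following properties.
\begin{enumerate}
\item On the line $\Re s=1/2$, the functions $Z_\Gamma(s)$ and
$L(H^1(X),s)^{-1}$ have the same zeros, with the same multiplicities.
\item The spectral triples of the foam satisfy, for all $n\geq0$,
$$ \sum_{e\in E}\Tr(a_e\Pi_{e,n})=\Tr\big(\Fr^n\,|\,H^1(\bar X,\Q_\ell)^I\big). $$
\item Let $\lambda$ run over the eigenvalues of $\Fr$ on
$H^1(\bar X,\Q_\ell)^I$, with multiplicity. For $\Re s$ large and $\Re z>1$,
with principal arguments,
$$ \zeta_a(s,z)=\sum_\lambda\ \sum_{\rho\in\C,\ q^\rho=\lambda}(s-\rho)^{-z}. $$
Moreover, ${\det}_{\infty,a}(s)=L(H^1(X),s)^{-1}$.
\end{enumerate}
If all components of $\tilde Y_{\bar k}$ have genus zero, then (2) and (3)
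hold with $G_\Gamma$ omitted from the foam.
\end{thm}

\pf Factor $h=\prod_i h_i$ into monic irreducible polynomials, with
repetitions. Let $M$ be multiplication by $x$ on
$\Lambda=\bigoplus_i\Z[x]/(h_i)$. Since $2\sqrt q<q+1$, Theorem \ref{cusp}
gives a group $\Gamma$ with
\begin{equation}\label{exact}
\det\big(1-uA+qu^2\,|\,\cC(G_\Gamma)\big)=\prod_j(1-\beta_ju+qu^2),
\end{equation}
and with $R_{G_\Gamma}(u)\neq0$ for $|u|=q^{-1/2}$. The first factor in
\eqref{factors} vanishes only at roots of unity. So (1) follows from
\eqref{bass}, \eqref{split}, \eqref{selberg} and \eqref{factors}.

For (2), let matrices act on functions by
$(B\alpha)(e)=\sum_{e'}B(e,e')\alpha(e')$. If $\alpha\in\cV_0$, then
$(B\alpha)(e)=-\alpha(\bar e)=\alpha(e)$. Thus
$\bB\alpha=\alpha\circ\varphi$, and $\bB$ acts on $\cV_0\cong H^1(G_X,\C)$ as
$\varphi$ does.

For $\psi\in\cC(G_\Gamma)$, write $\psi^\pm(e)=\psi(e^\pm)$. Since $\psi$ is
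supported on vertices of degree $q+1$, we have
$$ B\psi^-=q\,\psi^+,\qquad B\psi^+=(A\psi)^+-\psi^- . $$
The map $(\psi,\psi')\mapsto\psi^-+\psi'^+$ is injective. Indeed, for a pair
in its kernel, the vanishing of both functions at one vertex implies their
vanishing at its neighbors, and both vanish at an open vertex. Hence $\cV_1$
is invariant and $\det(1-u\bB\,|\,\cV_1)$ equals \eqref{exact}.

By \eqref{factors}, the eigenvalues of $\bB$ on $\cV_0\oplus\cV_1$ are
therefore exactly the $\lambda$. Now \eqref{count} gives
$$ \sum_e\Tr(a_e\Pi_{e,n})=\sum_{e,e'}P(e,e')\bB^n(e',e)=\Tr(P\bB^n)
=\sum_\lambda\lambda^n . $$
If $h=1$, the same computation applies to $G_X$ alone.

By (2), we have
\begin{equation}\label{series}
\zeta_a(s,z)=\frac{(\log q)^z}{\boldsymbol\Gamma(z)}
\sum_\lambda\sum_{n\geq1}n^{z-1}\lambda^nq^{-ns}.
\end{equation}
The Lipschitz summation formula states that, for $\Re w>0$ and $\Re z>1$,
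$$ \sum_{j\in\Z}(w+2\pi ij)^{-z}
=\frac1{\boldsymbol\Gamma(z)}\sum_{n\geq1}n^{z-1}e^{-nw}. $$
Taking $w=s\log q-\log\lambda$ gives the first formula in (3). Since
$1/\boldsymbol\Gamma(z)=z+O(z^2)$, equation \eqref{series} also gives
$$ \partial_z\zeta_a(s,z)|_{z=0}=\sum_\lambda\sum_{n\geq1}
\frac{(\lambda q^{-s})^n}{n}=-\sum_\lambda\log(1-\lambda q^{-s}). $$
This proves the second formula for large $\Re s$, and then everywhere by
analytic continuation.
\qed

The sum in (3) is Deninger's zeta function \cite{Den}. For a Mumford curve of
genus $g$ with its minimal regular model, the foam is just the dual graph and
$\varphi=1$. The traces in (2) then all equal $g$, and
$$ \zeta_a(s,z)=g\sum_{j\in\Z}\Big(s+\frac{2\pi ij}{\log q}\Big)^{-z}. $$
This is the sum of the two zeta functions in \cite[Theorem 5.14]{CM}. Here it
comes from elements of $\cA_0$, and no blow-up is needed to equalize the
lengths of generators.

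\subsection{Limits of the construction}\label{limits}

One may ask for the same result in higher weights, or for an equality of zeta
functions in the whole plane. Both fail.

\begin{prop}
\begin{enumerate}
\item For the spectral triples of $G_\Gamma$, where $\Gamma$ is any Schottky
group over $K$, and for any $b\in\cA_0$, the rational function
$\sum_{n\geq0}\Tr(b\,\Pi_{e,n})u^n$ has no non-real pole with
$|u|<q^{-1/2}$. So these triples cannot produce a non-real Frobenius
eigenvalue of weight greater than one.
\item If $X$ is an elliptic curve with good reduction and odd Frobenius trace,
then $L(H^1(X),s)$ is not a finite product of integer powers of functions
$Z_\Gamma(s)$.
\end{enumerate}
\end{prop}

\pf (1) The algebra $\cA_0$ is spanned by the $S_\mu S_\nu^*$, for finite
walks $\mu$ and $\nu$. Such an element has zero diagonal in the basis of
$\cH_e$ unless $\mu=\nu$. In that case its trace against $\Pi_{e,n}$ counts
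walks that begin with $\mu$, so for large $n$ it is a fixed linear
combination of entries of $B^{n-|\mu|}$. The poles are thus zeros of
$\det(1-uB)$, and we apply \eqref{bass} and Lemma \ref{ks}.

(2) In a free group, no non-trivial element is conjugate to its inverse. So
the factors in \eqref{selberg} come in equal pairs, and $Z_\Gamma$ is a square
in $1+u\Z[[u]]$. In any product of integer powers of such series, the
coefficient of $u$ is even. In $L(H^1(X),s)$ it is the Frobenius trace.
\qed

We do not know whether $L(H^1(X),s)^2$ is always such a product for Schottky
groups over $K$. Finally, the group in Theorem \ref{main} depends on $X$ only
through the polynomial $h$ and on many choices. We have no bound on its rank,
and we claim no functoriality.

\end{document}
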